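\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Fuk}{\mathscr F}
\newcommand{\FukExt}{\mathscr F^\sharp}
\newcommand{\cobGr}{\Omega_{\mathrm{Lag}}}
\newcommand{\cobGrExt}{\Omega_{\mathrm{Lag}}^\sharp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}

\title[The Lagrangian cobordism group of $T^2$: a short proof]{A short
proof of Haug's theorem on the Lagrangian cobordism group of $T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove Haug's theorem that the Lagrangian cobordism group of the
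2-torus is the Grothendieck group of its derived Fukaya category, both
with and without local systems. Homological mirror symmetry is replaced
by one count of triangles and the ideal class group of a Dedekind
domain.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Lagrangian submanifolds of a symplectic manifold $M$ generate two
Abelian groups. In the \emph{Grothendieck group} $K_0(D\Fuk(M))$ of the
derived Fukaya category, the relations are the exact triangles. In the
\emph{Lagrangian cobordism group} $\cobGr(M)$, they are the Lagrangian
cobordisms in $\R^2\times M$. Biran--Cornea \cite{BC13,BC14} showed
that, under suitable hypotheses, every relation of the second kind
follows from relations of the first kind. This gives a surjection
\[
\Theta:\cobGr(M)\to K_0(D\Fuk(M)),
\]
and raises the question of whether the converse holds.

\subsection*{Main results.}
Haug \cite{Haug} answered this question for $T^2=\R^2/\Z^2$ with the
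form $\omega=dx\wedge dy$. We give a short proof of his three main
theorems. The definitions are his, and are recalled in Sections
\ref{sec:cob} and \ref{sec:fuk}.

\begin{thm}\label{thm:main}
The assignment $L\mapsto L$ induces an isomorphism
\[
\Theta:\cobGr(T^2)\to K_0(D\Fuk(T^2)).
\]
\end{thm}

\begin{thm}\label{thm:ses}
Let $\eta$ send a curve to its homology class, and let $\zeta(x)$ be
the class of the oriented boundary of any cylinder of area $x$ between
non-contractible simple closed curves. Then $\zeta$ is a well-defined
homomorphism, and the sequence
\[
0\to\R/\Z\xrightarrow{\zeta}\cobGr(T^2)\xrightarrow{\eta}H_1(T^2;\Z)\to0
\]
is exact.
\end{thm}

The third theorem concerns the extended versions of the two groups, in
which curves carry local systems over the Novikov field $\Lambda$.

\begin{thm}\label{thm:ext}
The assignment $(L,E)\mapsto(L,E)$ induces an isomorphism
\[
\Theta^\sharp:\cobGrExt(T^2)\to K_0(D\FukExt(T^2)).
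\]
\end{thm}

\subsection*{Proving Theorem \ref{thm:main} using a direct limit.}
The proof in \cite{Haug} first extends Biran--Cornea's theory to graded
branes. It then takes Abouzaid--Smith's equivalence \cite{AS} between
the split-closed derived Fukaya category and the derived category of
the Tate curve $X$. Using Atiyah's classification of vector bundles, it
finds the mirror of every indecomposable sheaf, and it lifts a
presentation of $K_0(X)$ to cobordisms. Hensel's later treatment by
stability conditions \cite{Hensel} also rests on that equivalence.

The cobordism group alone is known to be accessible by Stokes' theorem;
see Sheridan--Smith \cite{SS} and Mu\~niz-Brea \cite[Section 3.2]{MB}.
The difficulty lies in $K_0$, where one must show that no combination
of exact triangles identifies two distinct parallel circles.

Our point is that this requires only a cohomological functor, which can
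be written down directly. Let $H_n$ be the line of slope $n$ through
the origin, and put
\[
\Gamma(Y)=\varinjlim_n\Hom(H_n,Y).
\]
A count of triangles makes $\Gamma(Y)$ a module over the ring $R$ of
regular functions on $X$ minus a point. This is a Dedekind domain, so
taking ideal classes gives an invariant of $[Y]\in K_0$. A generic
vertical circle goes to the class of a point of $X$, and distinct
points of a curve of genus one have distinct classes.

We need no equivalence of categories, no split-generation, no
classification of objects and no computation of a higher product. Nor
do we need Floer theory in $\R^2\times T^2$, because the existence of
$\Theta$ comes out of the argument. What we quote is the standard
foundations of $\Fuk(T^2)$, the construction of surgery cobordisms, and
the classical facts in Appendix \ref{app:tate}.

Several ingredients are borrowed. That triangles on $T^2$ give theta
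functions is due to Kontsevich \cite{Kon} and Polishchuk--Zaslow
\cite{PZ}; a case of the count appears in \cite[Section 7]{Haug}.
Zaslow \cite{Zas}, following an idea of Seidel, recovered the
homogeneous coordinate ring of the mirror from Floer products. The
affine coordinate ring appears as a direct limit of Floer groups in
Lekili--Perutz \cite[Section 7.2]{LP}; see also Polishchuk \cite{Pol}.
These are the closest precedents for $\Gamma$. The reduction to
horizontal and vertical circles in Section \ref{sec:prelim} is
essentially that of \cite[Section 6]{Haug}. What we add is the use of
$\Gamma$ to separate classes in $K_0$, and the resulting proof. For
surfaces of higher genus, which are treated by other methods, see
\cite{Abo,RF}.

\subsection*{Organisation of the paper.}
Sections \ref{sec:cob} and \ref{sec:fuk} introduce the two groups and
carry out the count of triangles. In Section \ref{sec:surgery} we list
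four relations that hold in both groups, and in Section
\ref{sec:prelim} we derive a normal form from them. Section
\ref{sec:gamma} constructs $\Gamma$, and Section \ref{sec:proofs}
proves the theorems. Appendix \ref{app:ls} treats extensions of local
systems, and Appendix \ref{app:tate} states what we use about the Tate
curve.

\section{The Lagrangian cobordism group}\label{sec:cob}

\subsection{Branes.}
The Novikov field $\Lambda$ consists of the series $\sum_i c_iq^{a_i}$
with $c_i\in\mathbb C$, $a_i\in\R$ and $a_i\to\infty$. It is complete
for the norm with $|q^a|=e^{-a}$, and it is algebraically closed
\cite[Appendix A]{FOOO}. Let $U=\{u\in\Lambda:|u|=1\}$.

A \emph{brane} is a non-contractible simple closed curve
$L\subset T^2$ together with:
\begin{itemize}
\item a grading, that is, a continuous function $\alpha:L\to\R$ such
that $e^{\pi i\alpha}$ is tangent to $L$;
\item the bounding $Pin$ structure;
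\item a local system $E$ of $\Lambda$-vector spaces, of finite positive
rank, whose monodromy $M_E$ has its eigenvalues in $U$.
\end{itemize}
We orient $L$ by $e^{\pi i\alpha}$ and take monodromy in this
direction. The shift $L[1]$ has grading $\alpha-1$, and hence the
opposite orientation. A brane is \emph{plain} if $E$ is trivial of rank
one, and \emph{straight} if it lifts to a line in $\R^2$.

For $n\geq0$, let $H_n$ be the plain brane $\{y=nx\}$ with grading
$\arctan(n)/\pi$. For $x\in\R$, let $F_x$ be the plain brane
$\{x\}\times\R/\Z$ with grading $-\frac12$, so that it points
downwards. The homology classes of $H_0$ and $F_x$ are $\bh=(1,0)$ and
$\bff=(0,-1)$.

\subsection{Cobordisms.}
A cobordism is a compact Lagrangian surface
$V\subset[0,1]\times\R\times T^2$ that is a union of products
(horizontal segment)$\,\times\,$(curve) near its boundary, which lies
over $\{0,1\}\times\R$. It carries a grading and a $Pin$ structure
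extending those of its ends. The group $\cobGr(T^2)$ is generated by
the plain branes, subject to the relations that the right-hand ends of
a cobordism have the same sum as its left-hand ends.

The group $\cobGrExt(T^2)$ is generated by all branes. Here cobordisms
also carry local systems, and one imposes in addition
$(L,E)=(L,E')+(L,E'')$ for each short exact sequence
$0\to E'\to E\to E''\to0$.

We treat the two cases simultaneously. In the \emph{plain case}, all
branes are plain and
\[
\Omega=\cobGr(T^2),\qquad K=K_0(D\Fuk(T^2)),\qquad J=\R/\Z.
\]
In the \emph{extended case},
\[
\Omega=\cobGrExt(T^2),\qquad K=K_0(D\FukExt(T^2)),\qquad J=\R/\Z\times U.
\]
We write the group $J$ additively.

\subsection{Flux.}
Given a 1-cycle $c$ in the class $a\bh+b\bff$, choose a 2-chain $S$
with $\partial S=c-aH_0-bF_0$ and set $\fl(c)=\int_S\omega\in\R/\Z$.
This is well defined because $T^2$ has area one. It is additive in $c$,
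and it sends the boundary of a 2-chain to its area. For a brane, put
\[
I(L,E)=\big(\rk E\cdot[L],\ \rk E\cdot\fl(L),\ \det M_E\big)\in\Z^2\times J,
\]
omitting the last entry in the plain case.

\begin{lem}\label{lem:stokes}
$I$ descends to a homomorphism $\Omega\to\Z^2\times J$.
\end{lem}

\begin{proof}
Additivity in short exact sequences is clear. Let $(V,E)$ be a
cobordism, which we may assume connected. Its grading orients it so
that $\partial V$ is the difference of the right-hand and left-hand
ends. The projection of $V$ to $T^2$ is a 2-chain with this boundary,
and its area is
\[
\int_V\omega=-\int_V\omega_{\R^2}=0.
\]
The first equality holds because $V$ is Lagrangian. The second follows
from Stokes' theorem, as every boundary circle projects to a point of
$\R^2$. This accounts for the first two entries of $I$. For the third,
the monodromy of $\det E$ is a character of $H_1(V;\Z)$, and
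$\partial V$ vanishes in that group.
\end{proof}

Translating an oriented straight curve by a vector $t$ changes its flux
by $\det(t,v)$, where $v$ is its homology class. So the straight curves
in a primitive class $v$ are parametrised bijectively by their flux.
For $g\in J$, we let $L(v,g)$ be the straight brane of rank one with
$I=(v,g)$ and grading in $[-1,1)$.

\begin{lem}\label{lem:straight}
A brane of rank one with $I=(v,g)$ is Hamiltonian isotopic to an even
shift of $L(v,g)$.
\end{lem}

\begin{proof}
The curve $L$ is isotopic to a straight one. The isotopy extends to a
symplectic isotopy of $T^2$, because $H^1(T^2;\R)\to H^1(L;\R)$ is
onto. Composing with suitable translations makes it Hamiltonian, and
the final curve is still straight. Hamiltonian isotopies preserve $I$,
and two gradings that induce the same orientation differ by an even
integer.
\end{proof}

\section{The Fukaya category of $T^2$}\label{sec:fuk}

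\subsection{Standard properties.}
The $A_\infty$-category $\FukExt(T^2)$ is constructed over $\Lambda$ as
in \cite{Sei08}, with the branes as objects. The plain branes form the
full subcategory $\Fuk(T^2)$. We write $\Hom$ for morphisms in
$D\FukExt(T^2)$, and $\Hom^i(Y,Y')=\Hom(Y,Y'[i])$. We use the following
standard facts; see \cite[Sections 8--13]{Sei08} and, for surfaces,
\cite{PZ,Abo}.

\begin{itemize}
\item[(F1)] The branes generate $D\FukExt(T^2)$ as a triangulated
category, and the plain branes generate the full triangulated
subcategory $D\Fuk(T^2)$. Hamiltonian isotopic branes are isomorphic.
Affine symplectomorphisms of $T^2$, lifted to gradings, act by exact
autoequivalences. So does tensoring with a rank one local system on
$T^2$ with monodromy in $U$.

\item[(F2)] For straight branes $L_0,L_1$ of different slopes,
\[
\Hom^*(L_0,L_1)=\bigoplus_{p\in L_0\cap L_1}\Hom_\Lambda(E_{0,p},E_{1,p}),
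\]
placed in degree $\lfloor\alpha_1-\alpha_0\rfloor+1$.

\item[(F3)] For a plain brane $L$ we have
$\Hom^*(L,L)\cong H^*(S^1;\Lambda)$, and composition
\[
\Hom^{1-i}(Y,L)\otimes\Hom^i(L,Y)\to\Hom^1(L,L)\cong\Lambda
\]
is a perfect pairing for every plain brane $Y$. By the five lemma, it
is then perfect for every $Y$ in $D\Fuk(T^2)$.

\item[(F4)] Let $L_0,L_1,L_2$ be straight, of distinct slopes, and with
no point common to all three. The product of degree zero morphisms
$L_0\to L_1\to L_2$ is a sum over the triangles in $\R^2$, modulo
$\Z^2$, whose sides lie on lifts of $L_0,L_1,L_2$ in anticlockwise
order. A triangle of area $A$ contributes $q^A$ times the parallel
transport around its boundary. The only signs come from the $Pin$
structures, which have the effect of twisting each $E_i$ by the rank
one local system of monodromy $-1$.
\end{itemize}
The last statement is the sign rule of \cite[Section 7]{Sei11} and
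\cite[Section 3]{Abo} for corners of even degree.

\subsection{A count of triangles.}
Let $n>m\geq0$ and $d=n-m$. By (F2), $\Hom^*(H_n,H_m)$ lies in degree
zero. It has a basis $c_j$, $j\in\Z/d$, where $c_j$ is the intersection
point with first coordinate $j/d$. Define
\[
\theta_{d,j}(z)=\sum_{k\equiv j\ (\mathrm{mod}\ d)}q^{k^2/2d}z^k,
\qquad \theta=\theta_{1,0}.
\]
These series converge for all $z\in\Lambda^*$, and also when $z$ is an
invertible matrix.

Let $F=(F_x,E)$. Twist $E$ as in (F4), pull it back to the line
$\{x\}\times\R$, and let $W$ be the space of flat sections. By (F2),
$\Hom^*(H_n,F)$ lies in degree zero, and we have an isomorphism
\[
b_n:W\to\Hom(H_n,F),\qquad b_n(w)=q^{nx^2/2}\,w(x,nx).
\]

\begin{lem}\label{lem:theta}
Put $z=-q^{-x}M_E\in\mathrm{GL}(W)$. If $dx\notin\Z$, then
\[
b_m(w)\circ c_j=b_n\big(\theta_{d,j}(z)\,w\big).
\]
\end{lem}

\begin{proof}
The hypothesis says that $F_x$ misses $H_n\cap H_m$, so (F4) applies.
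Place the output corner at $(x,nx)$. There is then one triangle for
each lift of $H_m$, that is, for each $k\in\Z$. Its corners, in
anticlockwise order, are
\[
(x,nx),\qquad(k/d,\,nk/d),\qquad(x,\,mx+k).
\]
Its area is $(k-dx)^2/2d$, and its second corner is $c_j$ precisely
when $k\equiv j$ modulo $d$.

The sign twists on $H_n$ and $H_m$ are pulled back from one local
system on the $x$-circle. They cancel, because the two non-vertical
sides cover the same $x$-interval in opposite directions. The vertical
side runs from height $mx+k$ to height $nx$. It is homotopic to $k$
full turns along $F_x$ followed by the segment from $mx$ to $nx$, so it
contributes $(-M_E)^k$. The formula now follows from
\[
\frac{mx^2}{2}+\frac{(k-dx)^2}{2d}=\frac{nx^2}{2}+\frac{k^2}{2d}-kx.
\qedhere
\]
\end{proof}

\section{Lagrangian surgery and exact triangles}\label{sec:surgery}

\subsection{The surgery triangle.}
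The next statement is the simplest case of the exact triangle of a Dehn
twist \cite{Sei03}. We deduce it from Lemma \ref{lem:theta}. Kajiura
\cite{Kaj} gives a chain-level calculation in which the derivative of
$\theta$ plays the same role.

\begin{prop}\label{prop:triangle}
There is an exact triangle $H_1\to H_0\to F_{1/2}\to H_1[1]$.
\end{prop}

\begin{proof}
Let $C$ be the cone of $c_0:H_1\to H_0$. Write $F=F_{1/2}$, and let
$F'$ be $F$ with the rank two local system of monodromy $1+\epsilon$,
where $\epsilon\neq0$ and $\epsilon^2=0$. By Lemma \ref{lem:ls} there
is an exact triangle
\begin{equation}\label{eq:FF}
F\to F'\to F\xrightarrow{\xi}F[1].
\end{equation}
The function $\theta$ has a simple zero at $-q^{-1/2}$, by
\eqref{eq:jacobi}. So by Lemma \ref{lem:theta}, composition with $c_0$
is zero on $\Hom(H_0,F)$, and is a non-zero multiple of $\epsilon$ on
$\Hom(H_0,F')$. The long exact sequences of the cone give
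\[
\dim\Hom(C,F)=\dim\Hom(C,F')=1,\qquad\Hom^{-1}(C,F)=0.
\]
Apply $\Hom(C,-)$ to \eqref{eq:FF}. The map $\Hom(C,F)\to\Hom(C,F')$ is
injective, hence bijective. Therefore composition with $\xi$ is
injective on $\Hom(C,F)$.

Choose $\phi:C\to F$ with $\xi\phi\neq0$. By (F3) there is
$\psi:F\to C$ with $\xi\phi\psi\neq0$. Then $\phi\psi$ is a non-zero
element of $\Hom(F,F)=\Lambda$, so $C\cong F\oplus C'$ for some $C'$.

It remains to show that $C'=0$. Consider the maps
\[
\Hom^*(H_i,H_1)\to\Hom^*(H_i,H_0),\qquad i=0,1,
\]
induced by $c_0$. In each case one space has dimension one and the
other has dimension two. Both maps are non-zero: for $i=1$ the identity
goes to $c_0$, and for $i=0$ we use (F3). Hence $\Hom^*(H_i,C)$ is
one-dimensional, as is $\Hom^*(H_i,F)$. So $\Hom^*(H_i,C')=0$ for
$i=0,1$. It follows that $\Hom(C,C')=0$, and thus $C'=0$.
\end{proof}

\subsection{Elementary relations.}
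We call the following relations among branes \emph{elementary}:
\begin{itemize}
\item[(E1)] $L=L'$, if $L$ and $L'$ are Hamiltonian isotopic, up to
isomorphism of their decorations;
\item[(E2)] $L[1]=-L$;
\item[(E3)] $L(v+v',g+g')=L(v,g)+L(v',g')$, if $\det(v,v')=\pm1$;
\item[(E4)] $(L,E)=(L,E')+(L,E'')$, if $0\to E'\to E\to E''\to0$ is
exact.
\end{itemize}
Relation (E4) occurs only in the extended case.

\begin{prop}\label{prop:elem}
The elementary relations hold in $\Omega$ and in $K$. Moreover, the
three terms of \textup{(E3)} or \textup{(E4)} form an exact triangle,
up to even shifts.
\end{prop}

\begin{proof}
In (E3), the curves $L=L(v,g)$ and $L'=L(v',g')$ meet in one point.
Since $v,v'$ is a basis of $H_1(T^2;\Z)$, their local systems are
restrictions of a single rank one local system $\mathcal E$ on $T^2$
with monodromy in $U$.

\emph{The group $\Omega$.} Relation (E1) is realised by Lagrangian
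suspension, and (E4) holds by definition. For (E2), take
$\gamma\times L$, where $\gamma\subset\R^2$ is a U-shaped arc with both
ends on the same side. The grading changes by one along $\gamma$.

For (E3), smooth the crossing of $L$ and $L'$ compatibly with the
orientations. This gives a simple closed curve $N$ in the class $v+v'$.
The trace of the surgery is an embedded Lagrangian cobordism $V$ from
$N$ to the pair $L,L'$, taken in the appropriate order, and it is a
pair of pants \cite[Section 6.1]{BC13}. The boundary circles generate
$H_1(V;\Z)$, so $V$ has vanishing Maslov class. Grade it so as to
induce the given orientation of $N$. For homological reasons it then
induces the given orientations of $L$ and $L'$, and hence their
gradings up to even shifts. Give $V$ the pull-back of $\mathcal E$, and
the $Pin$ structure restricted from an embedding $V\subset S^2$, which
is bounding on all three ends. Thus $N=L+L'$ in $\Omega$. By Lemma
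\ref{lem:stokes} we have $I(N)=(v+v',g+g')$, and Lemma
\ref{lem:straight} gives (E3).

\emph{The group $K$.} Relations (E1) and (E2) follow from (F1), and
(E4) follows from Lemma \ref{lem:ls}. For (E3), exchange $L$ and $L'$
if necessary so that $\det(v,v')=-1$. Some affine symplectomorphism
then takes the oriented curves $H_1,F_{1/2}$ to $L,L'$. Apply it to the
triangle of Proposition \ref{prop:triangle}, and tensor with
$\mathcal E$. Up to even shifts, we obtain an exact triangle
\[
L\to N\to L'\to L[1]
\]
with $N$ straight of rank one.

The cycle $H_1+F_{1/2}-H_0$ bounds a chain of area zero, namely the
difference of the two triangles with corners $(0,0)$,
$\pm(\frac12,0)$, $\pm(\frac12,\frac12)$. So $L+L'-N$ also bounds a
chain of area zero, and $I(N)=I(L)+I(L')$. Hence $N$ is an even shift
of $L(v+v',g+g')$. In the plain case $\mathcal E$ is trivial, and the
triangle lies in $D\Fuk(T^2)$.
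\end{proof}

\section{Preliminaries on $\cobGr(T^2)$}\label{sec:prelim}

Let $G$ be the Abelian group generated by the branes subject only to
the elementary relations. By Proposition \ref{prop:elem} there are
surjections
\[
\Omega\longleftarrow G\longrightarrow K,
\]
and our aim is to show that both are injective.

\begin{lem}\label{lem:gen}
Let $S$ be a set of branes containing $H_0$ and every $L(\bff,g)$.
Suppose that whenever all but one of the terms of an elementary
relation lie in $S$, so does the remaining term. Then $S$ contains all
branes.
\end{lem}

\begin{proof}
We have $H_0=L(\bh,0)$. The relations
\[
L(\bh,0)+L(\bff,g)=L(\bh+\bff,g)=L(\bh,g)+L(\bff,0)
\]
show that $S$ contains every $L(\bh,g)$. As $L(-v,-g)$ is a shift of
$L(v,g)$, it contains $L(v,g)$ for $v=\pm\bh,\pm\bff$. Every other
primitive vector is the sum of two vectors that form a basis of $\Z^2$
and have smaller $\ell^1$-norm, namely its Farey parents. By (E3) and
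induction, $S$ contains every $L(v,g)$, and by Lemma \ref{lem:straight}
it contains every brane of rank one. Finally, $\Lambda$ is
algebraically closed, so each local system has a filtration with rank
one quotients, and (E4) applies.
\end{proof}

\begin{prop}\label{prop:normal}
Every element of $G$ can be written as
\begin{equation}\label{eq:normal}
aH_0+bF_0+\big(L(\bff,g)-L(\bff,0)\big),\qquad a,b\in\Z,\quad g\in J.
\end{equation}
\end{prop}

\begin{proof}
By (E3), both $L(\bh,g)+L(\bff,g')$ and $L(\bh,0)+L(\bff,g+g')$ are
equal to $L(\bh+\bff,g+g')$. Hence $L(\bff,g+g')-L(\bff,g')$ does not
depend on $g'$, which says that $g\mapsto L(\bff,g)-L(\bff,0)$ is a
homomorphism. The elements \eqref{eq:normal} therefore form a subgroup.
Since $F_0=L(\bff,0)$, Lemma \ref{lem:gen} applies to the set of branes
lying in this subgroup.
\end{proof}

\section{Ideal classes from Floer cohomology}\label{sec:gamma}

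This section works in the extended case and proves the key statement.

\begin{prop}\label{prop:key}
The classes of the branes $L(\bff,g)$, $g\in\R/\Z\times U$, are
pairwise distinct in $K_0(D\FukExt(T^2))$.
\end{prop}

Let $X=\Lambda^*/q^\Z$ be the Tate curve (Appendix \ref{app:tate}), and
let $o\in X$ be the class of $-q^{1/2}$. Let $R_d$ be the space of
rational functions on $X$ with a pole of order at most $d$ at $o$ and
no other pole. Then $R=\bigcup_dR_d$ is the coordinate ring of the
smooth affine curve $X\setminus\{o\}$, and so is a Dedekind domain.

The branes in Proposition \ref{prop:key} are the $F_{x,u}$, by which we
mean $F_x$ with the rank one local system of monodromy $u\in U$. To
$F_{x,u}$ we attach the point
\[
z(x,u)=-q^{-x}u\in X.
\]
This is a bijection from $\R/\Z\times U$ to $X$.

\subsection{The ring.}
Shifting the index of summation gives
\[
\theta_{d,j}(qz)=(q^{1/2}z)^{-d}\,\theta_{d,j}(z).
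\]
So the quotients $\theta_{d,j}/\theta^d$ are invariant under
$z\mapsto qz$, and they lie in $R_d$ by \eqref{eq:jacobi}. The $d$
series $\theta_{d,j}$ involve disjoint sets of powers of $z$, so they
are linearly independent. By Riemann--Roch, $\dim R_d=d$ for $d\geq1$.
For $n>m\geq0$ and $d=n-m$ we therefore have an isomorphism
\[
R_d\to\Hom(H_n,H_m),\qquad r\mapsto r_{n,m},
\]
that takes $\theta_{d,j}/\theta^d$ to $c_j$.

Let $x$ be irrational and $z=-q^{-x}u$, so that $\theta(z)\neq0$.
Choose a non-zero $w\in W$ and put $e_n=\theta(z)^nb_n(w)$, which is a
basis of $\Hom(H_n,F_{x,u})$. Lemma \ref{lem:theta} becomes
\begin{equation}\label{eq:eval}
e_m\circ r_{n,m}=r(z)\,e_n.
\end{equation}
This determines the products among the $H_n$: for $n>m>l\geq0$,
$r\in R_{n-m}$ and $s\in R_{m-l}$,
\begin{equation}\label{eq:mult}
s_{m,l}\circ r_{n,m}=(rs)_{n,l}.
\end{equation}
Indeed, the left-hand side equals $t_{n,l}$ for some $t\in R_{n-l}$.
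Composing with $e_l$ and using associativity, we get $t(z)=r(z)s(z)$
from \eqref{eq:eval}. This holds at infinitely many points of $X$, so
$t=rs$.

\subsection{The functor.}
For an object $Y$ of $D\FukExt(T^2)$, set
\[
\Gamma(Y)=\varinjlim_n\Hom(H_n,Y),
\]
where the transition maps are $a\mapsto a\circ1_{n,m}$. For $r\in R$
and $a\in\Hom(H_m,Y)$, put $r\cdot[a]=[a\circ r_{n,m}]$ with $n$ large.
By \eqref{eq:mult}, the transition maps form a direct system, and this
formula makes $\Gamma(Y)$ an $R$-module, functorially in $Y$. Direct
limits are exact, so $\Gamma$ turns exact triangles into long exact
sequences of $R$-modules.

If $Y$ is $H_0$ or $F_{x,u}$, then $\Gamma(Y[i])=0$ for $i\neq0$ by
(F2). In degree zero:
\begin{itemize}
\item $\Gamma(H_0)\cong R$, by \eqref{eq:mult};
\item $\Gamma(F_{x,u})$ has dimension at most one over $\Lambda$, being
a direct limit of one-dimensional spaces;
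\item for irrational $x$ we have
$\Gamma(F_{x,u})\cong R/\mathfrak m_{z(x,u)}$ by \eqref{eq:eval}, where
$\mathfrak m_p$ denotes the maximal ideal of the point $p$.
\end{itemize}

\begin{lem}\label{lem:fg}
For every object $Y$, the $R$-module $\bigoplus_i\Gamma(Y[i])$ is
finitely generated.
\end{lem}

\begin{proof}
Since $R$ is Noetherian, the objects with this property form a
triangulated subcategory, closed under isomorphism. It contains $H_0$
and all the $F_{x,u}$. By Proposition \ref{prop:elem} and Lemma
\ref{lem:gen} it contains all branes, and by (F1) it contains all
objects.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}.}
Each finitely generated $R$-module has a class $\cl$ in the ideal class
group $\mathrm{Cl}(R)$, which is additive in short exact sequences
(Theorem \ref{thm:cl}). By Lemma \ref{lem:fg} and the long exact
sequence, we obtain a homomorphism
\[
\delta:K_0(D\FukExt(T^2))\to\mathrm{Cl}(R),\qquad
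\delta[Y]=\sum_i(-1)^i\,\cl\,\Gamma(Y[i]).
\]

Suppose that $[F_{x,u}]=[F_{x',u'}]$. Horizontal translations are exact
autoequivalences, so we may assume that $x$ and $x'$ are irrational.
Put $p=z(x,u)$ and $p'=z(x',u')$. Applying $\delta$ shows that
$\mathfrak m_p$ and $\mathfrak m_{p'}$ have the same ideal class. So
some rational function on $X$ has divisor $p-p'+k\,o$, and $k=0$
because a principal divisor has degree zero. If $p\neq p'$, this
function is a map $X\to\mathbb P^1$ of degree one, which is impossible
in genus one. Hence $p=p'$, that is, $x\equiv x'$ modulo $\Z$ and
$u=u'$. \hfill$\square$

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:ext}.}
Let $\gamma\in G$, and write it in the form \eqref{eq:normal}.

Suppose that $\gamma$ vanishes in $\Omega$. By Lemma \ref{lem:stokes},
\[
0=I(\gamma)=(a\bh+b\bff,\,g),
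\]
so $a=b=0$ and $g=0$. Hence $\gamma=0$.

Suppose instead that $\gamma$ vanishes in $K$. In either case it then
vanishes in $K_0(D\FukExt(T^2))$. The Euler characteristics of
$\Hom^*(H_0,-)$ and $\Hom^*(H_1,-)$ are homomorphisms on this group. By
(F2) and (F3), their values on $\gamma$ are $b$ and $a+b$, so $a=b=0$.
Thus $[L(\bff,g)]=[L(\bff,0)]$, and $g=0$ by Proposition
\ref{prop:key}. Again $\gamma=0$.

Both surjections $\Omega\leftarrow G\to K$ are therefore isomorphisms.
The resulting isomorphism $\Omega\to K$ takes each brane to itself. It
is $\Theta$ in the plain case and $\Theta^\sharp$ in the extended case.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:ses}.}
The normal form \eqref{eq:normal} and the formula for $I(\gamma)$ show
that
\[
I:\cobGr(T^2)\to H_1(T^2;\Z)\times\R/\Z
\]
is an isomorphism. Its first component is $\eta$, and it sends the
oriented boundary of any cylinder of area $x$ to $(0,x)$. So
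$\zeta(x)=I^{-1}(0,x)$, and the theorem follows. \hfill$\square$

\appendix

\section{Exact triangles from extensions of local systems}\label{app:ls}

The following statement is proved by Morse theory in
\cite[Appendix B]{Haug}. The Yoneda embedding gives a shorter proof.

\begin{lem}\label{lem:ls}
A short exact sequence $0\to E'\to E\to E''\to0$ of local systems on a
brane $L$ gives an exact triangle
$(L,E')\to(L,E)\to(L,E'')\to(L,E')[1]$.
\end{lem}

\begin{proof}
Choose the Floer and perturbation data to depend only on the underlying
curves. In the Yoneda module $CF(-,(L,E))$, the local system $E$ enters
only through its fibres and its parallel transport. We therefore get a
short exact sequence of $A_\infty$-modules and strict maps
\[
0\to CF(-,(L,E'))\to CF(-,(L,E))\to CF(-,(L,E''))\to0.
\]
Split it as a sequence of vector spaces. The structure maps of the
middle module become triangular, and their off-diagonal part exhibits
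this module as the cone of a closed morphism
$CF(-,(L,E''))[-1]\to CF(-,(L,E'))$. The Yoneda functor from
$D\FukExt(T^2)$ to the homotopy category of modules is exact and fully
faithful \cite[Sections 2--3]{Sei08}, so it reflects exact triangles.
\end{proof}

\section{The Tate curve and ideal classes}\label{app:tate}

We record three classical facts. Call a function on $\Lambda^*$
\emph{meromorphic} if it is a quotient of two Laurent series that
converge on all of $\Lambda^*$.

\begin{thm}[Tate; see \cite{Tate} and {\cite[Section 5.1]{FvdP}}]
The meromorphic functions invariant under $z\mapsto qz$ form the
function field of a smooth projective curve $X$ of genus one over
$\Lambda$. The points of $X$ are the elements of $\Lambda^*/q^\Z$, and
the value and the order of a function at a point are the analytic ones.
\end{thm}

Jacobi's triple product formula reads
\begin{equation}\label{eq:jacobi}
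\theta(z)=\prod_{n\geq1}(1-q^n)(1+q^{n-1/2}z)(1+q^{n-1/2}z^{-1}).
\end{equation}
In particular, the zeros of $\theta$ are the points of $-q^{1/2+\Z}$,
and they are simple.

\begin{thm}[{\cite[Chapter VII, \S4.7]{Bou}}]\label{thm:cl}
Let $R$ be a Dedekind domain. There is a function $\cl$ from finitely
generated $R$-modules to $\mathrm{Cl}(R)$ that is additive in short
exact sequences and satisfies $\cl(R/\mathfrak m)=[\mathfrak m]$ for
every non-zero maximal ideal $\mathfrak m$.
\end{thm}

\end{document}
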